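\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\un}{\underline{n}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Faber intersection number formula in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Faber intersection number formula from the top degree of the tautological ring of $\sM_g$ to every degree, by using the parity of theta characteristics. We then give explicit boundary terms with which the formula holds on the moduli space of stable curves. We also obtain a closed topological recursion relation for each monomial of degree at least $g$ in the $\psi$ classes.
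\end{abstract}
\maketitle

\section{Introduction}

The tautological classes introduced by Mumford \cite{Mu2} satisfy many relations, and a basic problem about moduli spaces of curves is to solve these relations explicitly. We work over $\mathbb C$, in Chow rings with rational coefficients. Let $\Mbar_{g,n}$ be the moduli space of stable curves of genus $g$ with $n$ marked points. The letter $\pi$ stands for any morphism that forgets some of the points. We write $\psi_i$ for the cotangent line class at the $i$-th point and
$$\kappa_i=\pi_*(\psi_{n+1}^{i+1}),\qquad \kappa_0=2g-2+n.$$
When $m$ points are forgotten, we have \cite{ArCo}
\begin{equation}\label{eqpush}
\pi_*(\psi_{n+1}^{d_1+1}\cdots\psi_{n+m}^{d_m+1})=\sum_{\sigma\in S_m}\ \prod_{I\text{ a cycle of }\sigma}\kappa_{d_I},\qquad d_I=\sum_{j\in I}d_j.
\end{equation}

The tautological ring $\sR^*(\sM_g)$, $g\geq2$, is generated by the $\kappa$ classes. Looijenga \cite{Lo} showed that it vanishes above degree $g-2$ and has dimension at most one in degree $g-2$. Faber \cite{Fa} showed that $\kappa_{g-2}\neq0$.

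\subsection*{Faber's formula}

The intersection number conjecture of Faber \cite{Fa} gives the constants in Looijenga's theorem. If $d_j\geq0$ and $\sum_{j=1}^n d_j=g-2$, then on $\sM_g$
\begin{equation}\label{eqfaber}
\pi_*(\psi_1^{d_1+1}\cdots\psi_n^{d_n+1})=\frac{(2g-3+n)!}{(2g-2)!!\prod_{j=1}^n(2d_j+1)!!}\,\kappa_{g-2}.
\end{equation}

Getzler and Pandharipande \cite{GP} derived \eqref{eqfaber} from the Virasoro constraints for $\mathbb P^2$, which were established by Givental \cite{Gi}. Liu and Xu \cite{LX} proved it directly, from a recursion for $n$-point functions. Later proofs are due to Buryak and Shadrin \cite{BS}, to Pixton \cite{Pi1}, and to Garcia-Failde, Kramer, Lewa\'nski, Shadrin and Zagier \cite{GKLS,GZ}. Buryak, Shadrin and Zvonkine \cite{BSZ} found the analogue for the top degree of $\sR^*(\sM_{g,n})$.

Formula \eqref{eqfaber} concerns one degree, and it concerns smooth curves only. Faber's perfect pairing conjecture would have reduced all other degrees to it, but Pixton \cite{Pi2} has shown that this conjecture fails in genus $25$. The analogue of Looijenga's theorem in lower degrees is known. Pandharipande, Pixton and Zvonkine \cite{PPZ2} proved that $\dim\sR^k(\sM_g)$ is at most the number of partitions of $k$ with at most $g-1-k$ parts, by showing that a matrix of $4$-spin relations is nonsingular. See \cite{KLLS} for marked points and \cite{Pa} for curves of compact type. In this paper we find the constants that go with this bound, and we extend the resulting formula over the boundary.

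\subsection*{The formula in all degrees}

Let $\un=\{1,\dots,n\}$. We write $P\vdash I$ if $P$ is a partition of the set $I$ into nonempty blocks, and $|P|$ for the number of blocks. Given $d_1,\dots,d_n\geq0$, define integers $\gamma_I$ for $\emptyset\neq I\subset\un$ by
\begin{equation}\label{eqgamma}
\sum_{P\vdash I}\prod_{J\in P}\gamma_J=(2d_I+2|I|-1)!!.
\end{equation}
So if each $j\in I$ is a vertex with $2d_j+2$ half-edges, then $\gamma_I$ counts the pairings of the half-edges that give a connected graph. We put
\begin{equation}\label{eqQ}
Q(d_1,\dots,d_n)=\sum_{P\vdash\un}(-1)^{n-|P|}\prod_{I\in P}\gamma_I\,\kappa_{d_I}.
\end{equation}
These polynomials do not depend on the genus. The first two are
\begin{align*}
Q(a)&=(2a+1)!!\,\kappa_a,\\
Q(a,b)&=(2a+1)!!(2b+1)!!\,(\kappa_a\kappa_b+\kappa_{a+b})-(2a+2b+3)!!\,\kappa_{a+b}.
\end{align*}
For $P\vdash\un$, let $d_P$ be the tuple $(d_I)_{I\in P}$ and let
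$$N_P=\prod_{I\in P}\frac{(2d_I+|I|+1)!}{(2d_I+2)!}.$$

\begin{theorem}\label{main}
Let $g\geq2$, $n\geq1$, $d_j\geq0$ and $k=\sum_{j=1}^n d_j$. The following hold in $\sR^k(\sM_g)$.
\begin{enumerate}
\item[i)] We have
\begin{equation}\label{eqmain}
\pi_*(\psi_1^{d_1+1}\cdots\psi_n^{d_n+1})=\frac{1}{\prod_{j=1}^n(2d_j+1)!!}\sum_{\substack{P\vdash\un\\ |P|\leq g-1-k}}N_P\,Q(d_P).
\end{equation}
\item[ii)] The class $Q(d_1,\dots,d_n)$ is zero if and only if $k+n\geq g$. In particular, every term on the right of \eqref{eqmain} is nonzero.
\end{enumerate}
\end{theorem}

For $k>g-2$ the sum is empty, and \eqref{eqmain} is Looijenga's vanishing. For $k=g-2$ the sum has one term, and \eqref{eqmain} is Faber's formula \eqref{eqfaber}. Neither result is used in the proof. The next case is $k=g-3$, where we get
\begin{multline*}
\prod_{j=1}^n(2d_j+1)!!\cdot\pi_*(\psi_1^{d_1+1}\cdots\psi_n^{d_n+1})=\frac{(2g-5+n)!}{(2g-4)!!}\,\kappa_{g-3}\\
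+\frac12\sum_{\substack{\un=I\coprod J\\ I,J\neq\emptyset}}\frac{(2d_I+|I|+1)!\,(2d_J+|J|+1)!}{(2d_I+2)!\,(2d_J+2)!}\,Q(d_I,d_J).
\end{multline*}

Our second main result, Theorem \ref{stable}, concerns stable curves. It gives the difference of the two sides of \eqref{eqmain} in the Chow ring of $\Mbar_g$ as an explicit sum over boundary strata (Corollary \ref{faberbar}). It also expresses each $\psi$ monomial of degree at least $g$ on $\Mbar_{g,n}$ as one sum over boundary strata (Corollary \ref{trr}). Such expressions exist by the work of Ionel \cite{Io} and Faber and Pandharipande \cite{FP}. Algorithms for finding them were given in \cite{CGJZ,CJWZ}, and Janda and Wang \cite{JW} have studied some of their coefficients. We know of no earlier closed formula for all monomials, nor for the boundary terms of \eqref{eqfaber}.

The proof of Theorem \ref{main} is short. Mumford \cite{Mu1} realized the sections of a theta characteristic as the intersection of two maximal isotropic subspaces. The top Chern classes of the corresponding bundles agree up to a sign that depends on the parity, while the Riemann--Roch theorem does not see the parity. So both classes vanish. For Theorem \ref{stable} we use the $4$-spin relations of \cite{PPZ2}, together with a symmetry that isolates one critical point of the potential. Thus our relations follow from Pixton's, and what is new is their closed form. The special case $Q(1,\dots,1)=0$ is the restriction to $\sM_g$ of the $4$-spin relation without insertions.

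We do not obtain a basis of $\sR^k(\sM_g)$. The classes on the right of \eqref{eqmain} need not be independent. If $k<g/2$ and all $d_j$ are positive, the condition on $|P|$ removes no term.

\vskip 30pt
\section{The Gaussian integrals}

\begin{definition}
Let $x(y)$ be a function with coefficients in a $\mathbb Q$-algebra, and let $a$ be a critical point at which $x''(a)$ is invertible. We put
$$\av{f}_a(z)=\sqrt{\frac{x''(a)}{2\pi z}}\int f(y)\,e^{-(x(y)-x(a))/z}\,dy=f(a)+O(z).$$
The integral is a formal power series in $z$. Everything except the quadratic part of the exponent is expanded at $a$. Then $(y-a)^{2m}$ is replaced by $(2m-1)!!\,(z/x''(a))^m$, and odd powers by zero.
\end{definition}

The usual rules of integration apply. Integration by parts reads
\begin{equation}\label{eqparts}
\av{x'f}_a=z\av{f'}_a.
\end{equation}
If $y=y(w)$ is a change of variable and $J=dy/dw$, then
\begin{equation}\label{eqchange}
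\av{f}_a=J(a)^{-1}\av{fJ}^{\sim}_a,
\end{equation}
where the tilde indicates the integral in the variable $w$, at the same point.

For a power series in $z$ we write $\{\sum c_iz^i\}_\kappa=\sum c_i\kappa_i$. The generating function form of \eqref{eqpush} is
\begin{equation}\label{eqexp}
\sum_{m\geq0}\frac1{m!}\,\pi_*\prod_{j=n+1}^{n+m}\psi_j\bigl(1-Z(\psi_j)\bigr)=\exp\bigl(-\{\log Z\}_\kappa\bigr).
\end{equation}
Here $Z(z)$ is any power series with $Z(0)\equiv1$ modulo formal parameters.

For the rest of this section, let
$$x(y)=\frac{y^2}{2}+\sum_{d\geq0}u_d\,y^{2d+2},$$
where the $u_d$ are formal parameters. We define
\begin{align*}
Z(x)&=x''(0)^{-1/2}\av{1}_0\\
&=\sum_{n\geq0}\frac{(-1)^n}{n!}\sum_{d_1,\dots,d_n\geq0}(2d_{\un}+2n-1)!!\,u_{d_1}\cdots u_{d_n}z^{d_{\un}}.
\end{align*}
By \eqref{eqgamma} and the exponential formula, $\log Z(x)$ is the same sum over $n\geq1$ with $\gamma_{\un}$ in place of the double factorial. A second use of the exponential formula gives
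\begin{equation}\label{eqgen}
\sQ(x):=\exp\bigl(-\{\log Z(x)\}_\kappa\bigr)=\sum_{n\geq0}\frac1{n!}\sum_{d_1,\dots,d_n\geq0}Q(d_1,\dots,d_n)\,u_{d_1}\cdots u_{d_n}.
\end{equation}

\begin{proposition}\label{lagrange}
For $n\geq1$ and $d_j\geq0$, we have on $\Mbar_g$
$$\prod_{j=1}^n(2d_j+1)!!\cdot\pi_*(\psi_1^{d_1+1}\cdots\psi_n^{d_n+1})=\sum_{P\vdash\un}N_P\,Q(d_P).$$
\end{proposition}
\begin{proof}
Take commuting parameters $\epsilon_1,\dots,\epsilon_n$ with $\epsilon_j^2=0$. Define $x(y)$ by
$$x=\frac{w^2}{2},\qquad y=w-\varphi(w),\qquad \varphi(w)=\sum_{j=1}^n\epsilon_jw^{2d_j+1}.$$
By \eqref{eqchange},
$$Z(x)=\av{1-\varphi'(w)}^\sim_0=1-\sum_{j=1}^n\epsilon_j(2d_j+1)!!\,z^{d_j}.$$
So by \eqref{eqexp}, the left-hand side of the proposition is the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\sQ(x)$. On the other hand, Lagrange inversion gives
\begin{align*}
x&=\frac{y^2}{2}+\sum_{m\geq1}\frac1{m!}\frac{d^{m-1}}{dy^{m-1}}\bigl(y\,\varphi(y)^m\bigr)\\
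&=\frac{y^2}2+\sum_{\emptyset\neq I\subset\un}\frac{(2d_I+|I|+1)!}{(2d_I+2)!}\,y^{2d_I+2}\prod_{j\in I}\epsilon_j.
\end{align*}
By \eqref{eqgen}, the same coefficient equals the right-hand side.
\end{proof}

Multiplication by a $\kappa$ class acts on $\sQ$ as a polynomial vector field.

\begin{proposition}\label{mult}
For $r\geq0$ we have
$$\kappa_r\,\sQ(x)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\sQ(x+\epsilon v_r),\qquad v_r(y)=\frac{y\,x'(y)}{r!}\int_0^1\bigl(x(y)-x(sy)\bigr)^rds.$$
\end{proposition}
\begin{proof}
The function $v_r$ is even and vanishes at $0$. We have $v_r=x'I_r$, where
$$I_r=\frac1{r!}\int_0^y(x(y)-x(s))^rds.$$
Note that $I_0'=1$ and $I_r'=v_{r-1}$ for $r\geq1$. So \eqref{eqparts} gives $\av{v_r}_0=z^{r+1}\av1_0$. Hence the derivative of $\log Z(x+\epsilon v_r)$ at $\epsilon=0$ is
$$-\frac{\av{v_r}_0}{z\av1_0}=-z^r,$$
and the claim follows from the definition of $\sQ$.
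\end{proof}

\vskip 30pt
\section{The Faber formula in all degrees}

We now reduce Theorem \ref{main} to one relation on the $n$-fold fiber product $\sC_g^n$ of the universal curve over $\sM_g$. Let $K_i$ be the cotangent line class of the $i$-th factor, and let $\Delta_{hi}$ be the divisor where the $h$-th and $i$-th points coincide. For positive integers $e_1,\dots,e_n$, put
\begin{equation}\label{eqY}
Y(e_1,\dots,e_n)=\prod_{i=1}^n\prod_{j=0}^{e_i-1}\Bigl((2j+1)K_i-2\sum_{h<i}e_h\Delta_{hi}\Bigr).
\end{equation}

\begin{proposition}\label{theta}
If $e_1+\dots+e_n\geq g$, then $Y(e_1,\dots,e_n)=0$ in the Chow ring of $\sC_g^n$.
\end{proposition}

For example, on $\sC_g^g$ we have
$$K_1(K_2-2\Delta_{12})\cdots(K_g-2\Delta_{1g}-\dots-2\Delta_{g-1,g})=0.$$
The proposition is proved in the next section.

\begin{corollary}\label{vanish}
If $\sum_{j=1}^n(d_j+1)\geq g$, then $Q(d_1,\dots,d_n)=0$ on $\sM_g$.
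\end{corollary}
\begin{proof}
Let $e_j=d_j+1$. We show that $Y(e_1,\dots,e_n)$ pushes forward to $Q(d_1,\dots,d_n)$.

Expand \eqref{eqY} by choosing one term in each factor. The chosen diagonals are the edges of a graph on $\un$. Suppose that this graph has $q$ edges and that its components form the partition $P$. The coefficient of the chosen term has sign $(-1)^q$.

The diagonals of a spanning forest meet transversally in the locus $\Delta_P\cong\sC_g^{|P|}$ where the points in each block coincide. On this locus, all $K_i$ with $i\in I$ restrict to one class $K_I$, and $\Delta_{hi}$ restricts to $-K_I$ for $h,i\in I$. There are $d_I+|I|$ factors with $i\in I$, and $|I|-1$ of them belong to the forest. So the chosen monomial equals
$$(-1)^{q-n+|P|}\,\Delta_P\prod_{I\in P}K_I^{d_I+1}.$$
Its push-forward is $(-1)^{q-n+|P|}\prod_{I\in P}\kappa_{d_I}$.

For $I\subset\un$, form the product \eqref{eqY} with the indices in $I$ only. Let $\gamma'_I$ be the sum of the absolute values of the coefficients of its terms with connected graph. The choices in different blocks are independent, so $Y(e_1,\dots,e_n)$ pushes forward to
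$$\sum_{P\vdash\un}(-1)^{n-|P|}\prod_{I\in P}\gamma'_I\,\kappa_{d_I}.$$
Adding the absolute values of all coefficients, we get
$$\sum_{P\vdash I}\prod_{J\in P}\gamma'_J=\prod_{i\in I}\prod_{j=0}^{e_i-1}\Bigl(2j+1+2\sum_{h\in I,\,h<i}e_h\Bigr)=(2d_I+2|I|-1)!!.$$
So $\gamma'_I=\gamma_I$ by \eqref{eqgamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{vanish}, the terms with $k+|P|\geq g$ in Proposition \ref{lagrange} vanish on $\sM_g$. This proves (i). The same corollary is one direction of (ii).

For the other direction, suppose that $k+n\leq g-1$, and let $r=g-2-k\geq0$. Write $\sQ_j$ for the part of $\sQ$ of degree $j$ on $\sM_g$, and use brackets for coefficients. By Corollary \ref{vanish}, the terms of \eqref{eqgen} with two or more arguments vanish in degree $g-2$. So
$$\sQ_{g-2}(x)=(2g-3)!!\,\kappa_{g-2}\,[x]_{y^{2g-2}}.$$
For $g=2$ both sides are $1+2u_0$. Proposition \ref{mult} now gives
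\begin{equation}\label{eqpos}
\kappa_r\,\sQ_k(x)=(2g-3)!!\,\kappa_{g-2}\,[v_r]_{y^{2g-2}}.
\end{equation}

Put $c_0=\frac12+u_0$ and $c_d=u_d$ for $d>0$. Then
$$yx'(y)=\sum_d(2d+2)c_dy^{2d+2},\qquad x(y)-x(sy)=\sum_d(1-s^{2d+2})c_dy^{2d+2}.$$
So $[v_r]_{y^{2g-2}}$ is a combination, with positive coefficients, of all monomials $c_{i_0}\cdots c_{i_r}$ with $i_0+\dots+i_r=k$. Since $n\leq r+1$, one of them is $c_0^{r+1-n}c_{d_1}\cdots c_{d_n}$. Hence $u_{d_1}\cdots u_{d_n}$ occurs with positive coefficient. By \eqref{eqpos}, $\kappa_rQ(d_1,\dots,d_n)$ is a positive multiple of $\kappa_{g-2}$, which is nonzero.
\end{proof}

\begin{example}
We have
$$Q(1,1)=9\kappa_1^2-96\kappa_2,\qquad Q(1,1,1)=27(\kappa_1^3-32\kappa_1\kappa_2+352\kappa_3).$$
The first class vanishes exactly for $g\leq4$ and the second exactly for $g\leq6$. This agrees with the values in \cite{Fa}. In genus $5$ they are $\kappa_1^3=288\kappa_3$ and $\kappa_1\kappa_2=20\kappa_3$. In genus $6$, where the degree is below the top, they are $5\kappa_1^3=2304\kappa_3$ and $5\kappa_1\kappa_2=127\kappa_3$.
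\end{example}

\vskip 30pt
\section{Proof of main theorems}

We first complete the proof of Theorem \ref{main}. We need the following theorem of Edidin and Graham.

\begin{lemma}\cite{EG}\label{isotropic}
Let $\mathcal W$ be a vector bundle of rank $2N$ on a connected complex scheme, with a nondegenerate quadratic form with values in the trivial line bundle. Let $\mathcal U,\mathcal V$ be isotropic subbundles of rank $N$. If their fibers at some point meet in dimension $h$, then
$$c_N(\mathcal U)=(-1)^{N-h}c_N(\mathcal V)$$
with rational coefficients.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{theta}]
Let $N=\sum e_i\geq g$. Let $\pi$ be the universal curve over $\sC_g^n$, with sections $p_1,\dots,p_n$ and relative dualizing sheaf $\omega$. Put $D=\sum e_ip_i$.

Every smooth curve of genus $g$ has both even and odd theta characteristics. So there are varieties $T^+$ and $T^-$, finite and surjective over $\sC_g^n$, over which there is a line bundle $L$ with $L^{\otimes2}\cong\omega$ that is fiberwise even, respectively odd. On each of them we make Mumford's construction \cite{Mu1}:
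$$\mathcal W=\pi_*\bigl(L(D)/L(-D)\bigr),\qquad \mathcal U=\pi_*\bigl(L/L(-D)\bigr),\qquad \mathcal V=\pi_*L(D).$$
The bundle $\mathcal W$ has rank $2N$. The sum of the residues of the product of two sections is a symmetric form on it. At a point of multiplicity $e$ in $D$, with local coordinate $\zeta$, the sections $\zeta^j\sqrt{d\zeta}$ with $-e\leq j<e$ have pairings $\delta_{j+j',-1}$. So the form is nondegenerate, and $\mathcal U$ is an isotropic subbundle of rank $N$.

The degree of $L(-D)$ is $g-1-N<0$. So $H^0(L(-D))$ and $H^1(L(D))$ vanish on each fiber, and $\mathcal V$ is a subbundle of $\mathcal W$ of rank $N$. It is isotropic by the residue theorem. The fibers of $\mathcal U$ and $\mathcal V$ meet in $H^0(L)$. By Lemma \ref{isotropic},
\begin{equation}\label{eqsign}
c_N(\mathcal U)=\pm(-1)^Nc_N(\mathcal V)\qquad\text{on }T^\pm.
\end{equation}

The bundle $\mathcal U$ has a filtration whose quotients are the line bundles
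$$p_i^*L\Bigl(-jp_i-\sum_{h<i}e_hp_h\Bigr),\qquad 1\leq i\leq n,\quad 0\leq j<e_i.$$
Their first Chern classes are $(j+\frac12)K_i-\sum_{h<i}e_h\Delta_{hi}$. So on both $T^+$ and $T^-$, the class $c_N(\mathcal U)$ is the pull-back of $2^{-N}Y$, where $Y=Y(e_1,\dots,e_n)$.

With $K=c_1(\omega)$, the Grothendieck--Riemann--Roch theorem gives
$${\rm ch}(\mathcal V)=\pi_*\Bigl(e^{K/2+D}\frac{K}{e^K-1}\Bigr).$$
The right-hand side is defined on $\sC_g^n$. So there is a single class $Y'$ on $\sC_g^n$ that pulls back to $(-1)^Nc_N(\mathcal V)$ on both $T^+$ and $T^-$. Pushing \eqref{eqsign} forward, we obtain $2^{-N}Y=Y'$ and $2^{-N}Y=-Y'$. Hence $Y=0$.
\end{proof}

Away from the diagonals, $c_N(\mathcal U)$ is up to sign the descent factor for $2$-spin curves of Jarvis, Kimura and Vaintrob \cite{JKV}.

We now turn to stable curves. Fix an arbitrary number of formal parameters $u=(u_2,\dots,u_M)$, and let
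$$x(y)=\frac t2y^2+\frac14y^4+\sum_{d=2}^Mu_dy^{2d+2}.$$
We use coefficients in $\mathbb Q[t,t^{-1}][[u]]$. An expression is \emph{regular} if it has no negative power of $t$. A \emph{regular function} of $y$ is an element of $\mathbb Q[t,y][[u]]$, and similarly for two variables.

Write $x(y)=\hat x(y^2)$. Then $\hat x'(\eta)=\frac12(\eta+\tau)(1+O(u))$ for a unique $\tau\in\mathbb Q[t][[u]]$, the last factor being regular. Setting $\eta=0$ shows that $\tau/t$ is a unit of $\mathbb Q[t][[u]]$. The critical points of $x$ are $0$ and $\pm p$, where $p^2=-\tau$. If $f$ is even, then $\av f_p=\av f_{-p}$ has coefficients in $\mathbb Q[t,t^{-1}][[u]]$.

We put $\nu_0=x''(0)=t$, $\nu_p=\frac12x''(p)$ and
$$S(y_1,y_2)=\frac{y_1x'(y_1)-y_2x'(y_2)}{y_1^2-y_2^2}.$$
For $a,b\in\{0,p\}$, let $\av S_{a,b}(z_1,z_2)$ be the integral of $S$ at $a$ in the first variable and at $b$ in the second. Define
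$$E_{ab}(z_1,z_2)=\frac{\delta_{ab}\,\nu_a-\av S_{a,b}(z_1,z_2)}{z_1+z_2}.$$
Lemmas \ref{quartic} and \ref{normal} will show that $E_{ab}$ is a power series.

\begin{definition}\label{defgraph}
Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs, and let $\xi_\Gamma$ be its gluing map to $\Mbar_{g,n}$. A \emph{coloring} $a$ assigns $a_v\in\{0,p\}$ to each vertex $v$. For even regular functions $f_1,\dots,f_n$, let
$$C_{\Gamma,a}(f_1,\dots,f_n)=\frac{1}{|{\rm Aut}\,\Gamma|}\,\xi_{\Gamma*}(\alpha),$$
where $\alpha$ is the product of the following factors:
\begin{enumerate}
\item[i)] $\nu_{a_v}^{g_v-1}\exp(-\{\log\av1_{a_v}\}_\kappa)$ for each vertex $v$ of genus $g_v$, in the $\kappa$ classes of that vertex;
\item[ii)] $\av{f_i}_{a_v}(\psi_i)$ for each leg $i$, attached to $v$;
\item[iii)] $E_{a_va_{v'}}(\psi,\psi')$ for each edge, with ends $v,v'$ and cotangent classes $\psi,\psi'$.
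\end{enumerate}
Let $h_0$ and $h_p$ be the sums of the genera of the vertices of color $0$ and of color $p$. We define
$$\Omega^0_{g,n}=\sum_{\Gamma,a}2^{h_0}C_{\Gamma,a},\qquad \Omega^p_{g,n}=\sum_{\Gamma,a}2^{h_p}C_{\Gamma,a},$$
and, for $g\geq1$,
$$\sD_{g,n}=\sum_{\Gamma\text{ with an edge}}\ \sum_a\frac{2^{h_p}-2^{g+h_0}}{4^g-1}\,C_{\Gamma,a}.$$
\end{definition}

We start with the case $u=0$, and recall the $4$-spin relations in the form that we need.

\begin{lemma}\cite{PPZ2,Ja1,Ja2}\label{spin}
Let $x=\frac t2y^2+\frac14y^4$ and $f_i\in\{1,\,y,\,y^2+\frac t2\}$. Let $W_{g,n}(f_1,\dots,f_n)$ be the sum of the classes $C_{\Gamma,a}$, with the following changes. The colors run over all three critical points $0,\pm p$. The constant $\nu_a$ is replaced by $x''(a)$, and $S$ is replaced by
$$\frac{x'(y_1)-x'(y_2)}{y_1-y_2}.$$
Then the edge factors are power series, and $W_{g,n}(f_1,\dots,f_n)$ is a polynomial in $t$ with coefficients in the Chow ring of $\Mbar_{g,n}$.
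\end{lemma}

Up to rescaling, $W_{g,n}$ is the Givental--Teleman formula \cite{Gi,Te} for Witten's $4$-spin class shifted along the last basis vector, written in the basis of idempotents. The negative powers of $t$ occur exactly in the degrees above that of Witten's class. Their coefficients vanish in cohomology by \cite{PPZ2}. Janda showed that these relations follow from Pixton's \cite{Ja2}, and that Pixton's relations hold in the Chow ring \cite{Ja1}.

For $k\in\mathbb Z$, let
$$A_k(z)=\sum_{m\geq0}\frac{(2k+1)(2k+3)\cdots(2k+4m-1)}{m!}\Bigl(\frac z4\Bigr)^m.$$
When $u=0$ and $k\geq0$, we have
\begin{equation}\label{eqA}
\av{y^{2k}}_0=(2k-1)!!\Bigl(\frac zt\Bigr)^kA_k\Bigl(-\frac z{t^2}\Bigr),\qquad \av{y^{2k}}_p=(-t)^kA_{-k}\Bigl(\frac z{t^2}\Bigr).
\end{equation}
The first formula follows by expanding $e^{-y^4/4z}$. For the second, use the variable $v=y^2+t$, in which $x=(v^2-t^2)/4$. By \eqref{eqchange}, $\av{y^{2k}}_p$ is the Gaussian average of $(-t)^k(1-v/t)^{k-1/2}$ with variance $2z$. The same substitution gives $\av y_{\pm p}=\pm p$.

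\begin{lemma}\label{quartic}
Let $u=0$. Then the $E_{ab}$ are power series. For even polynomials $f_i$, both $\Omega^0_{g,n}(f_1,\dots,f_n)$ and $\Omega^p_{g,n}(f_1,\dots,f_n)$ are regular.
\end{lemma}
\begin{proof}
Put $\phi=y^2+\frac t2$. By \eqref{eqparts},
$$\av{y^{2k+4}}_a=-t\av{y^{2k+2}}_a+(2k+1)z\av{y^{2k}}_a.$$
So $\av{f_i}_a$ is a combination of $\av1_a$ and $\av\phi_a$ with coefficients in $\mathbb Q[t,z]$ that do not depend on $a$. The class $\psi_i$ pulls back to $\psi_i$ under $\xi_\Gamma$. Hence we may assume $f_i\in\{1,\phi\}$.

We claim that $\Omega^p_{g,n}=W_{g,n}$ for these insertions. We have $p^2=-t$, $\nu_p=-t$ and
$$S=\phi(y_1)+\phi(y_2),\qquad \frac{x'(y_1)-x'(y_2)}{y_1-y_2}=S+y_1y_2.$$
Since $\av y_a=a$ at all three critical points, the edge factor of $W_{g,n}$ has numerator
$$\delta_{ab}\,x''(a)-ab-\av S_{a,b}.$$
Here $\delta_{ab}\,x''(a)-ab$ is $t$ if $a=b=0$, is $0$ if exactly one of $a,b$ is zero, and is $-t$ if neither is. So the edge factors of $W_{g,n}$ are the $E_{ab}$, and no factor distinguishes $p$ from $-p$. Adding these two colors at a vertex gives $2(-2t)^{g_v-1}=2^{g_v}\nu_p^{g_v-1}$. This proves the claim. By Lemma \ref{spin}, the $E_{ab}$ are power series and $\Omega^p_{g,n}$ is regular.

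Comparing coefficients, we find $A_0-A_{-1}=zA_1$. Put
$$B=2A_{-1}-A_0=A_0-2zA_1,$$
and let $\varepsilon_0=1$, $\varepsilon_p=-1$. Then \eqref{eqA} gives
$$\nu_a=\varepsilon_at,\qquad \av1_a=A_0\Bigl(-\frac{\varepsilon_az}{t^2}\Bigr),\qquad \av\phi_a=\frac{\varepsilon_at}{2}\,B\Bigl(-\frac{\varepsilon_az}{t^2}\Bigr).$$
These expressions are unchanged if we exchange the two colors and replace $(t,z)$ by $(-t,-z)$. Under the same operation $E_{ab}$ changes sign, because of its denominator. Each edge also adds one to the degree. So the degree $j$ part of $\Omega^0_{g,n}$ at $t$ is $(-1)^j$ times the degree $j$ part of $\Omega^p_{g,n}$ at $-t$. Hence $\Omega^0_{g,n}$ is regular too.
\end{proof}

The next lemma reduces the general potential to a quartic one.

\begin{lemma}\label{normal}
There are an odd regular function $w(y)\equiv y\pmod u$ and an element $s\in\mathbb Q[t][[u]]$, with $s/t$ a unit of this ring, such that
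$$x(y)=\tilde x(w):=\frac s2w^2+\frac14w^4.$$
Let $J=dy/dw$, and mark the quantities formed from $\tilde x$ with a tilde. There is a symmetric regular function $G(w_1,w_2)$, even in each variable, such that
$$J(a)^2\nu_a=\tilde\nu_a,\qquad J(a)J(b)\,E_{ab}=\tilde E_{ab}+\av G^\sim_{a,b}.$$
\end{lemma}
\begin{proof}
We can write
$$\hat x(\eta)-\hat x(-\tau)=\tfrac14(\eta+\tau)^2\rho(\eta)^2$$
with $\rho$ regular and $\rho\equiv1\pmod u$. Put $s=\tau\rho(0)$. The function $(y^2+\tau)\rho(y^2)-s$ is $y^2$ times an even regular function that is $1$ modulo $u$. Let $w\equiv y$ be its square root. Then $x=\frac14((w^2+s)^2-s^2)$, and $w(p)^2=-s$. The inverse function $y(w)$ is also odd and regular. The formula for $\nu_a$ holds because $\tilde x''=J^2x''$ at a critical point.

Let $\ell(y_1,y_2)=\frac12\log\frac{y_1-y_2}{y_1+y_2}$. Then
$$S=-x'(y_1)\frac{\partial\ell}{\partial y_2}-x'(y_2)\frac{\partial\ell}{\partial y_1}.$$
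The quotients $(y_1\pm y_2)/(w_1\pm w_2)$ are regular and equal to $1$ modulo $u$. So
$$H(w_1,w_2)=\ell(y_1,y_2)-\ell(w_1,w_2)$$
is a regular function. It is symmetric, and odd in each variable. The chain rule gives
$$J(w_1)J(w_2)\,S=\tilde S-\tilde x'(w_1)\frac{\partial H}{\partial w_2}-\tilde x'(w_2)\frac{\partial H}{\partial w_1}.$$
Put $G=\partial^2H/\partial w_1\partial w_2$. By \eqref{eqchange} and \eqref{eqparts},
$$J(a)J(b)\av S_{a,b}=\av{\tilde S}^\sim_{a,b}-(z_1+z_2)\av G^\sim_{a,b}.$$
The formula for $E_{ab}$ follows.
\end{proof}

\begin{theorem}\label{stable}
Let $g\geq1$, $2g-2+n>0$, and let $f_1,\dots,f_n$ be even regular functions. In the Chow ring of $\Mbar_{g,n}$, the two series
$$t^{g-1}\exp\bigl(-\{\log\av1_0\}_\kappa\bigr)\prod_{i=1}^n\av{f_i}_0(\psi_i)\qquad\text{and}\qquad\sD_{g,n}(f_1,\dots,f_n)$$
have the same coefficient at each negative power of $t$.
\end{theorem}
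\begin{proof}
In $2^g\Omega^0_{g,n}-\Omega^p_{g,n}$, the graph without edges has weight $4^g-1$ for the color $0$ and weight $0$ for the color $p$. So the difference of the two series is
$$\frac{2^g\Omega^0_{g,n}-\Omega^p_{g,n}}{4^g-1}.$$
It is enough to show that $\Omega^0$ and $\Omega^p$ are regular. Let $\Omega$ be either of them. Let $\tilde\Omega$ be the corresponding sum for $\tilde x$. By Lemma \ref{quartic}, with $s$ in place of $t$, the classes $\tilde\Omega_{g,n}$ are regular for all stable $(g,n)$ and all even regular insertions.

We apply \eqref{eqchange} and Lemma \ref{normal} to the factors in Definition \ref{defgraph}. At a vertex of valence $n_v$ the powers of $J(a_v)$ cancel, because $\kappa_0=2g_v-2+n_v$. So $\Omega$ is the graph sum with vertex, leg and edge factors
\begin{equation}\label{eqfactors}
\tilde\nu_a^{g_v-1}\exp\bigl(-\{\log\av J^\sim_a\}_\kappa\bigr),\qquad \av{f_iJ}^\sim_a,\qquad \tilde E_{ab}+\av G^\sim_{a,b}.
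\end{equation}
We pass from $\tilde\Omega$ to this sum in two steps, which are standard in Givental's formalism (compare \cite{PPZ1}).

First we change the vertices. For even regular $F_1,\dots,F_n$, put
\begin{multline*}
\Omega'_{g,n}(F_1,\dots,F_n)\\
=\sum_{m\geq0}\frac1{m!}\,\pi_*\Bigl(\psi_{n+1}\cdots\psi_{n+m}\,\tilde\Omega_{g,n+m}(F_1,\dots,F_n,1-J,\dots,1-J)\Bigr).
\end{multline*}
The sum converges because $J\equiv1\pmod u$, and it is regular. Suppose that a graph becomes unstable when the last $m$ legs are removed. Then it has a genus zero vertex with $j\geq1$ of these legs and at most two other half-edges. The moduli space of this vertex has dimension less than $j$, so the graph contributes zero.

The other graphs are the stable graphs with $n$ legs, with the new legs distributed among their vertices. At a vertex, the old $\psi$ classes may be replaced by their pull-backs, since each new leg carries a factor $\psi$. By \eqref{eqexp}, the $\kappa$ factor of $\tilde\Omega$ amounts to forgotten points with insertions $\psi(1-\av1_a^\sim)$. The new legs add the insertions $\psi\av{1-J}^\sim_a$, and the total is $\psi(1-\av J^\sim_a)$. So by \eqref{eqexp} again, $\Omega'$ is the graph sum with the vertex factors of \eqref{eqfactors}, leg factors $\av{F_i}^\sim_a$ and edge factors $\tilde E_{ab}$.

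Next we change the edges. In $\Omega$, choose one of the two terms $\tilde E$ and $\av G^\sim$ for each edge. Collect the terms according to the stable graph $\Gamma'$ obtained by contracting the edges that carry $\tilde E$. The weights $2^{h_0}$ and $2^{h_p}$ are products over vertices. Hence
$$\Omega_{g,n}(f_1,\dots,f_n)=\sum_{\Gamma'}\frac1{|{\rm Aut}\,\Gamma'|}\,\xi_{\Gamma'*}\Bigl(\prod_{v}\Omega'_{g_v,n_v}\Bigr),$$
where $f_iJ$ is inserted at the $i$-th leg and $G$ is inserted along each edge. Each coefficient of $G$ in $u$ is a finite sum of products of even polynomials, with coefficients in $\mathbb Q[t]$. So the right-hand side is regular, and the theorem is proved.
\end{proof}

Let $\lambda$ be a tuple of $l$ positive integers with sum $k$, in which $j$ occurs $m_j$ times. Take $M\geq k$ and define the boundary class
$$\sD(\lambda)=4^{m_1}\prod_{j\geq1}m_j!\cdot\bigl[\sD_{g,0}\bigr]_{t^{g-1-k-l}\prod_{j\geq2}u_j^{m_j}}.$$

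\begin{corollary}\label{faberbar}
Let $g\geq2$, $n\geq1$, $d_j\geq1$ and $k=\sum_{j=1}^n d_j$. In the Chow ring of $\Mbar_g$,
\begin{multline*}
\prod_{j=1}^n(2d_j+1)!!\cdot\pi_*(\psi_1^{d_1+1}\cdots\psi_n^{d_n+1})\\
=\sum_{\substack{P\vdash\un\\|P|\leq g-1-k}}N_P\,Q(d_P)+\sum_{\substack{P\vdash\un\\|P|\geq g-k}}N_P\,\sD(d_P).
\end{multline*}
\end{corollary}
\begin{proof}
Put $u_1=\frac14$. Rescaling $y$ by $\sqrt t$ in \eqref{eqgen}, we get
$$t^{g-1}\exp\bigl(-\{\log\av1_0\}_\kappa\bigr)=\sum_{l\geq0}\frac{t^{g-1}}{l!}\sum_{\lambda_1,\dots,\lambda_l\geq1}Q(\lambda)\prod_{i=1}^l\frac{u_{\lambda_i}}{t^{\lambda_i+1}}.$$
The exponents of $t,u_2,u_3,\dots$ determine $\lambda$ up to order. So Theorem \ref{stable} gives $Q(\lambda)=\sD(\lambda)$ when $k+l\geq g$. Now apply Proposition \ref{lagrange}.
\end{proof}

For $k=g-2$ the first sum is $(2g-3+n)!\,\kappa_{g-2}/(2g-2)!!$, so we have found boundary terms for \eqref{eqfaber}. The assumption $d_j\geq1$ loses nothing, since a point with $d_j=0$ can be removed by the dilaton equation.

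\begin{example}
At $t=1$ and $u=0$, the constant terms of $E_{00}$, $E_{pp}$ and $E_{0p}$ are $-\frac14$, $-\frac14$ and $-1$. Let $\delta_0$ and $\delta_1$ be the boundary divisor classes of $\Mbar_2$. Then $Q(1)=\sD(1)$ reads
$$3\kappa_1=\frac4{15}\Bigl(\frac{7+2}{4}\,\delta_0+\Bigl(\frac{15}4+6+6\Bigr)\delta_1\Bigr).$$
This is Mumford's relation $5\kappa_1=\delta_0+7\delta_1$ of \cite{Mu2}.
\end{example}

\vskip 30pt
\section{Gromov-Witten invariants}

Liu and Xu \cite{LX} were led by their proof of \eqref{eqfaber} to conjecture universal equations for Gromov-Witten invariants. X.~Liu and Pandharipande \cite{LP} proved these by means of topological recursion relations of degree at least $2g$. Theorem \ref{stable} gives such a relation for every $\psi$ monomial of degree at least $g$.

\begin{corollary}\label{trr}
Let $g\geq1$, $k_i\geq0$ and $k=\sum_{i=1}^nk_i\geq g$. In the Chow ring of $\Mbar_{g,n}$, the class
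$$\prod_{i=1}^n(2k_i-1)!!\,\psi_i^{k_i}$$
equals the degree $k$ part of $\sD_{g,n}(y^{2k_1},\dots,y^{2k_n})$ at $t=1$, $u=0$.
\end{corollary}
\begin{proof}
Take $u=0$ and $f_i=y^{2k_i}$ in Theorem \ref{stable}. Give $y,t,z$ the weights $1,2,4$. The vertex, leg and edge series then have weights $2g_v-2$, $2k_i$ and $-2$. So on both sides, the part of degree $j$ is a multiple of $t^{g-1+k-2j}$. For $j=k$ this exponent is negative. By \eqref{eqA}, the first series of the theorem begins in degree $k$ with $t^{g-1-k}\prod(2k_i-1)!!\,\psi_i^{k_i}$.
\end{proof}

All factors in this relation are hypergeometric. At a vertex of color $0$ we have $\nu_0=1$ and $\av1_0=A_0(-z)$, and the $i$-th leg carries $(2k_i-1)!!\,\psi_i^{k_i}A_{k_i}(-\psi_i)$. At a vertex of color $p$ we have $\nu_p=-1$ and $\av1_p=A_0(z)$, and the leg carries $(-1)^{k_i}A_{-k_i}(\psi_i)$. The edge factor is
$$E_{ab}=\frac{2\varepsilon_a\delta_{ab}-\varepsilon_aB(-\varepsilon_az_1)A_0(-\varepsilon_bz_2)-\varepsilon_bA_0(-\varepsilon_az_1)B(-\varepsilon_bz_2)}{2(z_1+z_2)}.$$

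For example, let $g=1$, $n=2$ and $(k_1,k_2)=(1,0)$. In degree one, the vertex with the first leg must have color $p$. The graph $\Gamma_0$ with a loop contributes $\frac1{24}\xi_{\Gamma_0*}1$. The graph $\Gamma_1$ with a rational tail contributes $\xi_{\Gamma_1*}1$. We recover the genus one relation
$$\psi_1=\tfrac1{24}\,\xi_{\Gamma_0*}1+\xi_{\Gamma_1*}1.$$

Now let $X$ be a smooth projective variety. We may pull Corollary \ref{trr} back to the moduli space of stable maps $\Mbar_{g,n}(X,\beta)$ and integrate against the virtual class. By the splitting axiom and \eqref{eqexp}, each graph becomes a sum of products of ancestor invariants, one for each vertex. So every ancestor invariant of genus $g\geq1$ and total $\psi$ degree at least $g$ is given by one explicit sum over stable graphs with an edge, whose coefficients do not depend on $X$.

\end{document}
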